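# Multi-layer Bayes-Optimal Recovery Under Random Convolutional Design

Claude

*Autonomous unpublished manuscript*

## Abstract

The best possible accuracy of signal recovery under a random fully connected generative network is given by a replica formula. Practical generators are convolutional, and for them only the accuracy of a message passing algorithm was known. We determine the information-theoretic limit as the number of channels grows, at every noise level. We prove a replica formula for Gaussian layers with shared weights, placed anywhere in a Lipschitz network that may contain skip connections and deterministic blocks. Its order parameters are matrices whose size may exceed the number of channels. We then prove that a convolutional network with independent filter taps and sitewise nonlinearities has the same mutual information as its fully connected counterpart, for all image sizes and all filter sizes. This gives the exact Bayes error of compressed sensing under deep random convolutional priors.

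## 1 Introduction

Many recovery problems ask for a latent variable $\xi$, or a signal generated from it, given the noisy output $Y$ of a known deep network. We consider networks of the form
$$X^l=\phi_l(V^1,\dots,V^{l-1},\xi),\qquad V^l=W^lX^l,\qquad Y=X^{L+1}+Z, \tag{1}$$
where $W^1,\dots,W^L$ are random linear layers, the $\phi_l$ are nonlinear maps, and $Z$ is Gaussian noise. Compressed sensing and phase retrieval under generative priors are examples [Bora et al., 2017; Aubin et al., 2020].

Daniels et al. [2022] studied chains of random multi-channel convolutions, with many channels and with fixed image and filter sizes. They showed that multi-layer approximate message passing (ML-AMP) has the same state evolution as for dense Gaussian weights. This describes one algorithm. It leaves open whether the two *inference problems* are equivalent, since ML-AMP can be far from optimal.

Weight sharing obstructs the usual proofs. An image with $q$ pixels has $q\times q$ order parameters, and $q$ is usually much larger than the number of channels. The known arguments for concentration of these parameters then fail. Even for fixed $q$, one must rule out phases with nontrivial spatial correlations. Our contributions are as follows.

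1. We prove a replica formula for the mutual information of (1) (Theorem 4.2). It allows general patterns of weight sharing and arbitrary Lipschitz maps $\phi_l$. To our knowledge it is new even for dense networks with skip connections.
2. We prove that convolutional and dense networks are information-theoretically equivalent (Theorem 4.3). The image size and the filter size may grow at arbitrary rates.
3. We deduce scalar formulas for the mutual information and the minimum mean squared error (MMSE) in the model of Daniels et al., including compressed sensing without side information (Section 5).

## 2 Related Work

For dense Gaussian weights, the replica formula was proved for linear and generalized linear models by Reeves and Pfister [2019] and Barbier et al. [2019]. The multi-layer prediction of Manoel et al. [2017] was proved for two layers by Gabrié et al. [2018] and for any depth by Chen and Xia [2021]. These works treat chains with entrywise activations.

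For structured matrices, universality is known for first-order algorithms and convex estimators [Dudeja et al., 2022; Gorini et al., 2026]. Whether Bayes-optimal limits are also universal is asked by Li et al. [2022] and Maleki et al. [2026]. We answer this for wide convolutional designs.

Matrix order parameters of fixed size appear in Aubin et al. [2018]. In matrix factorization, Reeves [2020] and Barbier et al. [2024] allow a slowly growing size, and the latter reduce the formula to a scalar one.

Several of our tools come from earlier work. The interpolating model follows the adaptive interpolation of Barbier and Macris [2019] and Barbier et al. [2019]. Order-preserving matrix paths were introduced by Reeves [2020]. The contact point argument in Appendix B follows the Hamilton–Jacobi approach of Mourrat [2021]. We also adapt the "be the leader" inequality [Kalai and Vempala, 2005] and the extension of submodular functions due to Lovász [1983].

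## 3 Definition of the problem

### 3.1 Gaussian Layers with Shared Weights

A signal is a matrix $x\in\mathbb R^{P\times q}$, and $N=Pq$. Its rows $x_j\in\mathbb R^q$ are *channels*, and its columns $x(u)\in\mathbb R^P$ are indexed by *sites*. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For $q\times q$ matrices we set
$$\operatorname{tr}=q^{-1}\operatorname{Tr},\qquad \langle A,B\rangle=\operatorname{tr}(A^\top B),\qquad \|A\|_1=\operatorname{tr}(A^\top A)^{1/2}.$$
For tuples indexed by layers, $\langle\cdot,\cdot\rangle$ includes the sum over layers.

**Definition 3.1 (Gaussian layer).** Given a finite family of matrices $B_\tau\in\mathbb R^{q\times q}$ and independent standard Gaussian weights $g_{\mu j\tau}$, let
$$(Wx)_\mu=\frac1{\sqrt P}\sum_{j,\tau}g_{\mu j\tau}B_\tau x_j,\qquad 1\le\mu\le P.$$
We associate with this layer
$$\Phi(A)=\sum_\tau B_\tau AB_\tau^\top,\qquad \Phi^*(A)=\sum_\tau B_\tau^\top AB_\tau,\qquad \Gamma_{\tau\tau'}=\operatorname{Tr}(B_\tau^\top B_{\tau'}).$$

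**Definition 3.2 (Convolutional layer).** The sites form the torus $\mathbb Z_n^d$, with $d$ fixed. For $k\le n$ and a probability vector $p$ on $\{0,\dots,k-1\}^d$, take $B_\tau=\sqrt{p_\tau}S_\tau$, where $S_\tau$ is translation by $\tau$.

Uniform $p$ and $d=1$ give the multi-channel convolution (MCC) ensemble of Daniels et al. Other choices of $B_\tau$ give strides, zero padding, correlated taps and dense layers. Proportional but unequal widths are obtained by padding with zeros and rescaling.

### 3.2 Multi-layer Signal Model

In (1), the $W^l$ are independent Gaussian layers, with associated $\Phi_l,\Phi_l^*,\Gamma_l$. The vectors $\xi$ and $Z$ are standard Gaussian and independent of each other and of the weights $g$. The observer knows $g$. We study
$$\mathcal I(g)=N^{-1}I(\xi;Y\mid \text{weights}=g).$$

The network is *sitewise* if $\xi$ has independent columns and the same maps act at every site:
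$$X^l(u)=\phi_l\big(V^1(u),\dots,V^{l-1}(u),\xi(u)\big).$$
These maps may mix channels. Residual connections, Lipschitz normalizations across channels and deterministic $1\times1$ convolutions are all allowed. The *dense counterpart* uses the same maps with $n=k=1$, so its weights are i.i.d. $\mathcal N(0,1/P)$.

### 3.3 Thermodynamic Limit

We let $P\to\infty$ with $L$ fixed. Everything else, including $q$, may depend on $P$.

The *Gaussian model* replaces each $V^l$ by an independent matrix with i.i.d. rows $\mathcal N(0,\Lambda_l)$. The covariances are computed recursively within that model by
$$\Lambda_l=\Phi_l\big(\mathbb E\,X^{l\top}X^l/P\big).$$
This is the usual kernel recursion of wide convolutional networks [Novak et al., 2019].

## 4 Main result

We make the following assumptions, with a constant $C_0$ independent of $P$.

- **(A1)** Each $\phi_l$ is $C_0$-Lipschitz, $|\phi_l(0)|^2\le C_0N$, and $\dim Y\le C_0N$.
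- **(A2)** $\|\Phi_l(I)\|\le C_0$ and $\|\Phi_l^*(I)\|\le C_0$.
- **(A3)** $\|\Lambda_l\|\le C_0$.
- **(A4)** $\|\Gamma_l\|=o(P)$.

Up to a change of constant, (A3) is automatic if $q$ is bounded or if the $X^l$ are centered in the Gaussian model. Assumption (A4) says that the covariance of the entries of $W^l$ has vanishing norm. This is the parameter that governs intrinsic freeness in Bandeira et al. [2023]. For MCC layers, (A4) reads $q=o(Pk)$.

**Definition 4.1 (Decoupled model).** Let $R_l\succeq0$ and $0\preceq Q_l\preceq\Lambda_l$. In the Gaussian model, write $V^l=\omega^l+\zeta^l$, with independent rows of covariances $Q_l$ and $\Lambda_l-Q_l$. With independent standard Gaussian noises $Z^l$, set
$$\mathcal F(R,Q)=\frac1N I\Big(X^1,\dots,X^{L+1}\,;\,Y,\big(X^l\Phi_l^*(R_l)^{1/2}+Z^l\big)_{l\le L}\;\Big|\;\omega\Big).$$

This model contains no random weights. If the $\phi_l$ act separately and identically on the channels, it is a single-channel problem.

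**Theorem 4.2 (Replica formula).** Assume (A1)–(A4). For every fixed $c\ge c_0$,
$$\mathbb E\left|\,\mathcal I(g)-\min_{0\preceq Q_l\preceq\Lambda_l}\ \max_{0\preceq R_l\preceq cI}\Big\{\mathcal F(R,Q)-\tfrac12\langle R,\Lambda-Q\rangle\Big\}\right|\longrightarrow0 .$$
The constant $c_0$ depends only on $L$, the bound in (A2), and the Lipschitz constants of the $\phi_l$ in the variables $V$.

The next theorem needs neither (A3) nor (A4).

**Theorem 4.3 (Universality).** Consider a sitewise network with convolutional layers that satisfies (A1). Let $n\ge k\ge1$ be arbitrary functions of $P$. Suppose that $k^d\max_\tau p^l_\tau=o(P)$ in each layer. Then
$$\mathbb E\big|\mathcal I^{\rm conv}(g)-\mathbb E\,\mathcal I^{\rm dense}\big|\longrightarrow0 .$$
For MCC layers the condition on $p$ always holds, so the convergence is uniform over all image and filter sizes.

### 4.1 Proof Sketch

Appendix A interpolates between the network and the decoupled model. The derivative along the interpolation is the Fisher information of the data about the weights, and we must show that it factorizes.

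We do not prove that the overlap matrix concentrates. We show only that it is nearly uncorrelated with every bounded matrix carrying $o(N)$ information about the model. By (A4), the Fisher information can be split over small groups of channels, and each group contributes such a matrix. The interpolation path is then built as a fixed point of a monotone map.

Appendix B compares the convolutional interpolation with the dense one, evaluated at the ordered eigenvalues of the matrix parameters. At the decoupled end, the comparison is the following lemma.

**Lemma 4.4 (Rearrangement).** Let $F$ be a $C^1$ function of matrices $0\preceq A_l\preceq c_lI$, $l\le m$. Suppose that each gradient $\nabla_lF$ is nonincreasing in every argument for the order $\preceq$. Suppose also that these gradients are multiples of $I$ whenever all arguments are. Put $f(x)=F(x_1I,\dots,x_mI)$, and let $x^{(i)}\in\mathbb R^m$ list the $i$-th smallest eigenvalues of the $A_l$. Then
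$$F(A)\ge\frac1q\sum_{i=1}^qf(x^{(i)}).$$

*Proof.* Move $x$ along the increasing polygonal path through $x^{(1)},\dots,x^{(q)}$. Let $A_l\wedge x_l$ be $A_l$ with its eigenvalues capped at $x_l$. On the $i$-th segment, its increment is $dx_l$ times a projection of rank $q-i$. Since $A_l\wedge x_l\preceq x_lI$, the hypotheses give $dF(A\wedge x)\ge(1-i/q)\,df(x)$. Integrate and sum by parts. ∎

## 5 Consequences for Signal Recovery

Consider a chain in which $h^l$ has $\alpha_lP$ channels. The entries of $h^0$ are i.i.d. with any law $\pi$ of finite variance, and
$$h^l=\sigma_l(W^lh^{l-1},\xi^l).$$
Here $W^l$ is an MCC layer, $\sigma_l$ is Lipschitz and acts entrywise, and $\xi^l$ is standard Gaussian noise. ReLU activations are allowed. We observe $\sqrt{t_l}\,h^l+Z^l$ for $0\le l\le L$, where $t_l\ge0$.

Let $G,G',\xi,Z$ be independent standard Gaussian scalars. Set $\rho_0=\int x^2d\pi$ and $\rho_l=\mathbb E\sigma_l(\sqrt{\rho_{l-1}}G,\xi)^2$. Define
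$$\psi_0(r)=I(h;\sqrt r\,h+Z),\quad h\sim\pi,$$
$$\psi_l(y,r)=I(h;\sqrt r\,h+Z\mid G),\quad h=\sigma_l\big(\sqrt y\,G+\sqrt{\rho_{l-1}-y}\,G',\xi\big).$$

**Corollary 5.1.** For arbitrary image and filter sizes, the mutual information between $(h^l)_l$ and the observations, given the weights and divided by $N$, converges in $L^1$ to
$$i(t)=\min_{0\le y_l\le\rho_{l-1}}\ \sup_{r_l\ge0}\Big\{\alpha_0\psi_0(t_0+r_1)+\sum_{l=1}^L\Big[\alpha_l\psi_l(y_l,t_l+r_{l+1})-\frac{\alpha_{l-1}}2r_l(\rho_{l-1}-y_l)\Big]\Big\},$$
where $r_{L+1}=0$. If $t_l>0$ and $\partial_{t_l}i$ exists, the MMSE per coordinate of $h^l$ converges to $2\alpha_l^{-1}\partial_{t_l}i$.

Now let the only data be $\lfloor\alpha N\rfloor$ linear measurements of $h^L$, with i.i.d. $\mathcal N(0,1/(\alpha_LN))$ coefficients and Gaussian noise of variance $\Delta>0$. Put
$$i_{\rm cs}(\alpha,t)=\min_{0\le e\le\rho_L}\ \sup_{r\ge0}\Big\{i(0,\dots,0,t+r)-\frac{\alpha_L}2re+\frac\alpha2\log\Big(1+\frac e\Delta\Big)\Big\}.$$

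**Corollary 5.2.** The mutual information divided by $N$ converges to $i_{\rm cs}(\alpha,0)$. For all but countably many $\alpha$, the MMSE per coordinate of $h^L$ converges to $2\alpha_L^{-1}\partial_t^+i_{\rm cs}(\alpha,0)$.

These limits do not depend on $n$ or $k$. Thus, where the state evolution of Daniels et al. and these MMSE formulas both apply, the gap between ML-AMP and the Bayes error is the same for convolutional and dense priors.

Daniels et al. expected their equivalence to fail for independent taps with unequal variances. Theorem 4.3 shows that the information-theoretic equivalence survives.

It does fail for *correlated* taps. Take $Y=W\xi+Z$ with a single matrix $B$ satisfying $\operatorname{tr}BB^\top=1$, and keep $q$ fixed. A singular value decomposition of $B$ gives the limit $\operatorname{tr}\mathcal C(BB^\top)$, where $\mathcal C$ is the dense limit as a function of the signal-to-noise ratio. By strict concavity this is below $\mathcal C(1)$ unless $BB^\top=I$. The matrix order parameters of Theorem 4.2 describe such models.

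## 6 Discussion and Future Work

Weight sharing with independent taps leaves the statistical limits of wide sitewise networks unchanged. Other spatial structures are covered by the matrix formula, provided that (A3) and (A4) hold.

The proofs require a growing number of channels and give no explicit rate. They do not cover long filters with a bounded number of channels, as in coded diffraction. Trained Lipschitz blocks are allowed in Theorem 4.2, but they remain inside $\mathcal F$, so a fully trained network is not reduced to a low-dimensional problem. We also do not know whether (A4) can be removed for general patterns of weight sharing.

## References

- B. Aubin, A. Maillard, J. Barbier, F. Krzakala, N. Macris, L. Zdeborová. The committee machine. *NeurIPS*, 2018.
- B. Aubin, B. Loureiro, A. Baker, F. Krzakala, L. Zdeborová. Exact asymptotics for phase retrieval and compressed sensing with random generative priors. *MSML*, 2020.
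- A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.*, 2023.
- J. Barbier, J. Ko, A. Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189, 2024.
- J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS*, 2019.
- J. Barbier, N. Macris. The adaptive interpolation method. *Probab. Theory Relat. Fields*, 2019.
- A. Bora, A. Jalal, E. Price, A. Dimakis. Compressed sensing using generative models. *ICML*, 2017.
- H.-B. Chen, J. Xia. Free energy of multi-layer generalized linear models. arXiv:2108.12615, 2021.
- M. Daniels, C. Gerbelot, F. Krzakala, L. Zdeborová. Multi-layer state evolution under random convolutional design. arXiv:2205.13503, 2022.
- R. Dudeja, S. Sen, Y. M. Lu. Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753, 2022.
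- M. Gabrié et al. Entropy and mutual information in models of deep neural networks. *NeurIPS*, 2018.
- N. Gorini, C. Jones, D. Kunisky, L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729, 2026.
- A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *J. Comput. Syst. Sci.*, 2005.
- Y. Li, Z. Fan, S. Sen, Y. Wu. Random linear estimation with rotationally-invariant designs: asymptotics at high temperature. arXiv:2212.10624, 2022.
- L. Lovász. Submodular functions and convexity. *Mathematical Programming: The State of the Art*, 1983.
- A. Maleki et al. High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076, 2026.
- A. Manoel, F. Krzakala, M. Mézard, L. Zdeborová. Multi-layer generalized linear estimation. *ISIT*, 2017.
- J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. *Probab. Math. Phys.*, 2021.
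- R. Novak et al. Bayesian deep convolutional networks with many channels are Gaussian processes. *ICLR*, 2019.
- Y. Polyanskiy, Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. *IEEE Trans. Inf. Theory*, 2016.
- G. Reeves. Information-theoretic limits for the matrix tensor product. arXiv:2005.11273, 2020.
- G. Reeves, H. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inf. Theory*, 2019.
- G. Reeves, H. Pfister, A. Dytso. Mutual information as a function of matrix SNR for linear Gaussian channels. *ISIT*, 2018.
- M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.*, 1996.

## Appendix A. Proof of the replica formula

### A.1 Notations and standard facts

Constants $C$ do not depend on $P$ or $q$. Every limit is proved along arbitrary sequences of admissible parameters, so it is uniform in them. We write $X\approx X'$ when $\mathbb E|X-X'|^2=o(N)$, and $\mathsf h$ for differential entropy.

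For a signal $x$, let $\mathbf x$ be the matrix with columns $P^{-1/2}B_\tau x_j$. Then $(Wx)_\mu=\mathbf xg_\mu$, and (A2) gives
$$\mathbf x\mathbf y^\top=\Phi(x^\top y/P),\qquad \|\Phi(x^\top y/P)\|_1\le C|x||y|/N,\qquad \mathbb E|Wx|^2\le C|x|^2. \tag{2}$$
Each layer is independent of its input. Hence $\mathbb E|X^l|^2\le CN$, and a perturbation that is independent of the later weights grows by at most a constant factor in $L^2$.

We use the following facts, often conditionally.

**(F1)** If $Y^\circ=U+Z$, with $Z$ standard Gaussian and independent of $U$, then its density satisfies $|\nabla\log p(y)|\le3|y|+4\mathbb E|U|$ [Polyanskiy and Wu, 2016, Proposition 2]. Integrating along a segment gives, for any $Y$ with a density,
$$\big|\mathsf h(Y)+\mathrm{KL}(Y\|Y^\circ)-\mathsf h(Y^\circ)\big|\le C\|Y-Y^\circ\|_{L^2}\big(\|Y\|_{L^2}+\|Y^\circ\|_{L^2}\big).$$
If $Y$ is also a signal plus standard noise, the same bound holds for $|\mathsf h(Y)-\mathsf h(Y^\circ)|$. In particular, replacing the signals by $\approx$ ones changes the normalized information by $o(1)$.

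**(F2)** Any law $\mu$ can be coupled to the standard Gaussian law $\gamma$ with mean squared distance at most $2\,\mathrm{KL}(\mu\|\gamma)$ [Talagrand, 1996].

**(F3)** The information in a linear Gaussian channel is concave in the signal-to-noise matrix, and its gradient is half the MMSE matrix [Reeves et al., 2018].

**(F4)** For $A,B\succeq0$, we have $\operatorname{tr}(A^{1/2}-B^{1/2})^2\le\|A-B\|_1$ (the Powers–Størmer inequality).

**(F5)** For a vector-valued bilinear map $b$ and independent standard Gaussians $z,z'$, Wick's formula gives $\mathbb E|b(z,z)-\mathbb Eb(z,z)|^2\le2\,\mathbb E|b(z,z')|^2$.

Let $W^\flat$ be $W$ with its singular values capped at $\kappa$. By (F5) and (A2),
$$\mathbb E|(W-W^\flat)x|^2\le\kappa^{-2}\mathbb E|W^\top Wx|^2\le C\kappa^{-2}|x|^2.$$
Also $|W^\flat x|\le|Wx|$. By induction on $l$, the network with capped layers satisfies
$$\mathbb E|X^l-X^{l,\flat}|^2\le CN/\kappa^2. \tag{3}$$
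For fixed weights it is Lipschitz in its Gaussian inputs, with a constant depending only on $\kappa$, $C_0$ and $L$.

### A.2 The interpolating model

We first regularize. Fix $0<\varepsilon<1$ and add unobserved $\mathcal N(0,2\varepsilon)$ noise to each entry of each $V^l$. Shift each $\phi_l$ by a constant so that $\mathbb EX^l$ is unchanged in the Gaussian model, and recompute the $\Lambda_l$. The Gaussian Poincaré inequality bounds the covariance of $X^l$ in that model, so (A3) persists.

By (2), (F4) and induction, the changes in $\Lambda_l$ (in $\|\cdot\|_1$) and in the signals (in $L^2$, divided by $\sqrt N$) vanish as $\varepsilon\to0$, uniformly in $P$. To compare the variational formulas, write $Q_l=\Lambda_l^{1/2}E_l\Lambda_l^{1/2}$ with $0\preceq E_l\preceq I$, and keep $E_l$ fixed. By (F1) and (F4), both terms of Theorem 4.2 change by a vanishing amount for fixed $c$.

It therefore suffices to treat the regularized network, provided that $c_0$ does not depend on $\varepsilon$. From now on, constants may depend on $\varepsilon$ unless we say otherwise.

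Let $0\le s\le a\le1$ and $0\preceq Q_l\preceq(1-a)\Lambda_l+\varepsilon I$. Define
$$V^l=\sqrt s\,W^lX^l+\sqrt{a-s}\,\widetilde W^lX^l+\omega^l+\zeta^l+\sqrt\varepsilon\,z^l .$$
Here $\widetilde W^l$ is an independent copy of $W^l$. The matrices $\omega^l,\zeta^l,z^l$ have independent Gaussian rows with covariances $Q_l$, $(1-a)\Lambda_l+\varepsilon I-Q_l$ and $I$.

For bounded $K_l\succeq0$, the data $\mathcal D$ consist of $w=(g,\omega)$ and
$$\mathbf Y=\big(Y,(X^lK_l^{1/2}+Z^l)_{l\le L}\big).$$
The weights of $\widetilde W^l$ are not observed. Let $G_w$ be the information between the signals and $\mathbf Y$ for given $w$, divided by $N$. Put $G(a,s,K,Q)=\mathbb EG_w$. Then
$$G(1,1,0,0)=\mathbb E\,\mathcal I,\qquad G(0,0,\Phi^*(R),Q)=\mathcal F(R,Q).$$

With $m^l=\mathbb E[X^l\mid\mathcal D]$ and $\bar z^l=\mathbb E[z^l\mid\mathcal D]$, define
$$M_l=\frac{\mathbb E(X^l-m^l)^\top(X^l-m^l)}P,\qquad \Omega_l=\frac{\mathbb E\,m^{l\top}m^l}P,\qquad J_l=\frac{\mathbb E\,\bar z^{l\top}\bar z^l}{\varepsilon P},$$
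$$\mathcal J=\frac1{\varepsilon N}\sum_{l,\mu}\mathbb E\big|\mathbb E[\mathbf X^{l\top}z^l_\mu\mid\mathcal D]\big|^2 .$$

**Lemma A.1.** For fixed $a$, the function $G$ is $C^1$ and concave in $K$, and
$$\nabla_{K_l}G=\tfrac12M_l,\qquad \nabla_{Q_l}G=-\tfrac12J_l,\qquad \partial_sG=-\tfrac12\mathcal J.$$
As $K$ or $Q$ increases, $M_l$ decreases, while $\Omega_l$ and $J_l$ increase. Moreover $J_l\preceq\varepsilon^{-1}I$, and
$$\|J_l\|\le C\Big(1+\sum_{l'>l}\|K_{l'}\|\Big), \tag{4}$$
where $C$ has only the dependencies allowed for $c_0$.

*Proof.* The statements about the gradient in $K$ and concavity are (F3).

For the other derivatives, split a Gaussian vector of fixed covariance into independent parts $\gamma_1+\gamma_2$, and suppose that $\mathbf Y$ depends only on their sum. The heat equation for $p(\mathbf Y\mid\gamma_1)$ gives de Bruijn's identity
$$\nabla_{\operatorname{Cov}\gamma_1}\mathsf h(\mathbf Y\mid\gamma_1)=-\tfrac12\mathbb E\,\sigma\sigma^\top,\qquad \sigma=\nabla_{\gamma_1}\log p(\mathbf Y\mid\gamma_1).$$
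Differentiate the Gaussian density of $\sqrt\varepsilon z^l$ to compute the scores. For $\gamma_1=\omega^l_\mu$ the score is $\bar z^l_\mu/\sqrt\varepsilon$. For $\gamma_1=\sqrt s\,g^l_\mu$ it is $\mathbb E[\mathbf X^{l\top}z^l_\mu\mid\mathcal D]/\sqrt\varepsilon$. This gives the two formulas.

Increasing $K$ or $Q$ makes the data more informative without changing the law of $(X,z)$. This proves the monotonicity. Jensen's inequality gives $J_l\preceq\varepsilon^{-1}I$.

Finally, $v^\top J_lv$ is the average over $\mu$ of the Fisher information for translating $\omega^l_\mu$ along $v$. By data processing, the relative entropy caused by a translation is at most half the mean squared displacement of the noiseless observations. Only later layers move, so (2) gives (4). ∎

**Lemma A.2.**

(a) The signals can be coupled with signals $\bar X^l$ of the Gaussian model so that $X^l\approx\bar X^l$. Moreover,
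$$\mathbb E\|\mathbf X^l\mathbf X^{l\top}-\Lambda_l\|_1\to0.$$
In particular, $\|\Phi_l(\Omega_l+M_l)-\Lambda_l\|_1\to0$. This part also holds for $\varepsilon=0$.

(b) The models with parameters $(a,s)$ and $(s,s)$ can be coupled with the same $w$ and with $\approx$ signals. In particular, $G(a,s,K,Q)=G(s,s,K,Q)+o(1)$.

*Proof.* (a) For a standard Gaussian matrix $Z$ and a fixed $x$,
$$\frac1q\mathbb E|\Phi(Z^\top x/P)|^2=\frac1{qP^2}\sum_{\tau,\tau'}\Gamma_{\tau\tau'}\operatorname{Tr}(B_\tau x^\top xB_{\tau'}^\top)\le C\frac{\|\Gamma\|}P\frac{|x|^2}N.$$
This bounds the Hilbert–Schmidt norm of the differential of $x\mapsto\mathbf x\mathbf x^\top$. By (A1) and (A3), $\bar X^l$ is a $C$-Lipschitz function of a standard Gaussian vector. The Poincaré inequality and (A4) therefore prove the second claim for $\bar X^l$.

Suppose that the coupling has been built up to $X^l$. By (2), the second claim holds for $X^l$. Given the earlier layers, the rows of $V^l$ are i.i.d. centered Gaussians with covariance
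$$a\,\mathbf X^l\mathbf X^{l\top}+(1-a)\Lambda_l+2\varepsilon I.$$
Represent them using the square root of this matrix and fresh standard Gaussians. Replacing the root by $(\Lambda_l+2\varepsilon I)^{1/2}$ defines $\bar V^l$. By (F4), $\bar V^l\approx V^l$, which completes the induction.

(b) Represent the rows of $\widetilde W^lX^l$ as $(\mathbf X^l\mathbf X^{l\top})^{1/2}$ times fresh standard Gaussians, and replace the root by $\Lambda_l^{1/2}$. This produces the model $(s,s)$. Conclude by (a), (F4), (2) and (F1). ∎

### A.3 Variables that carry little information

Call a random variable $\theta$ *negligible* if its mutual information with the collection of all Gaussian variables of the model is $o(N)$. Let $\mathbf S$ collect the signals $X^1,\dots,X^{L+1}$ and the observation noises.

**Lemma A.3.** If $\theta$ is negligible, there exist $\mathbf S^\circ,w',\mathbf S'$ with $\mathbf S\approx\mathbf S^\circ\approx\mathbf S'$ such that:

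1. given $(w,\theta)$, the law of $\mathbf S^\circ$ is the law of $\mathbf S$ given $w$;
2. $(w',\mathbf S')$ is a copy of $(w,\mathbf S)$ that is independent of $\theta$;
3. $\mathbb E|G_w(K_\theta)-G_{w'}(K_\theta)|\to0$ for every bounded $K_\theta$ depending on $\theta$.

*Proof.* First let $a=s$. Write $\mathbf S=\mathcal S(w,\Xi)$, where $\Xi$ is the standard Gaussian vector of unobserved variables. Apply (F2) given $(w,\theta)$. This gives a standard Gaussian $\Xi^\circ\approx\Xi$ that is independent of $(w,\theta)$. Set $\mathbf S^\circ=\mathcal S(w,\Xi^\circ)$. Apply (3) to both copies, use the Lipschitz property of the capped network, and let $\kappa\to\infty$ after $P\to\infty$. This gives $\mathbf S^\circ\approx\mathbf S$.

Next apply (F2) successively to $\omega$ (standardized) and to $g^1,\dots,g^L$, each time conditioning on $\theta$ and the preceding variables. We obtain a copy $w'$ with
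$$\mathbb E|w-w'|^2\le C\,I(\theta;w)=o(N).$$
Each $g'^l$ is independent of $\theta$ and of the preceding variables of both copies. We construct $w'$ independently of $\Xi^\circ$ given $(w,\theta)$, and set $\mathbf S'=\mathcal S(w',\Xi^\circ)$.

In one layer, let $X$ and $X'$ be the inputs in $\mathbf S^\circ$ and $\mathbf S'$. Then
$$WX-W'X'=(W-W')X+W'(X-X').$$
The last term is controlled by (2), since $W'$ is independent of $(X,X')$. The first has rows $\mathbf X(g_\mu-g'_\mu)$. Let $\Pi$ be the spectral projection of $\mathbf X\mathbf X^\top$ onto $[0,2\|\Lambda\|]$. Then $\|\Pi\mathbf X\|\le C$, so the rows $\Pi\mathbf X(g_\mu-g'_\mu)$ contribute $o(N)$. By Lemma A.2(a),
$$\mathbb E|(I-\Pi)\mathbf Xg_\mu|^2=\mathbb E\operatorname{Tr}\big[(I-\Pi)\mathbf X\mathbf X^\top\big]\le2q\,\mathbb E\|\mathbf X\mathbf X^\top-\Lambda\|_1=o(q),$$
and the same holds for $g'_\mu$. Induction gives $\mathbf S'\approx\mathbf S^\circ$. Property 3 follows from (F1) given $(w,w',\theta)$.

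For general $a$, couple with the model $(s,s)$ by Lemma A.2(b). The variable $\theta$ remains negligible. Construct the copies in that model, and transfer them back using the conditional law of the coupling. ∎

For fixed $\delta>0$ and $0<\eta\le1$, call the parameters *$(\delta,\eta)$-stable* if
$$\sum_l\operatorname{tr}\big[M_l(K)-M_l(K+\delta I)\big]\le\eta, \tag{5}$$
where $\delta I$ is added in every layer.

**Lemma A.4.** Suppose that the parameters are $(\delta,\eta)$-stable and that $\theta$ is negligible. In each layer:

(a) $\mathbb E\big|\mathbb E[X\mid\mathcal D,\theta]-m\big|^2\le(\eta+o(1))N$.

(b) For every matrix $H=H(\theta)$ with $\|H\|\le1$,
$$\big|\mathbb E\langle H,m^\top m/P\rangle-\langle\mathbb EH,\Omega\rangle\big|\le C\sqrt\eta+o(1).$$

*Proof.* (a) Let $Y_r$ be an additional observation of $(X^1,\dots,X^L)$ with signal-to-noise ratio $r$. Let $e(r)$ be the total MMSE given $(\mathcal D,Y_r)$, divided by $N$. Define $e_\theta(r)\le e(r)$ in the same way, with $\theta$ also given. By (F3),
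$$\frac N2\int_0^\delta(e-e_\theta)\,dr=I(\theta;Y_\delta\mid\mathcal D)=o(N).$$
Both functions decrease, so $e_\theta(0)\ge e(\delta)-o(1)\ge e(0)-\eta-o(1)$. Pythagoras' theorem gives (a).

(b) By symmetrizing and taking positive and negative parts, we may assume that $0\preceq H\preceq I$. Put $T=(X-m)^\top(X-m)/P$. Let $Y^*=X(\delta H)^{1/2}+Z^*$, with fresh noise. The Gaussian maximum entropy bound gives
$$\frac{\delta N}2\mathbb E\langle H,T\rangle\ge\mathsf h(Y^*\mid\mathcal D,\theta)-\mathsf h(Z^*)\ge\mathsf h(\mathbf Y,Y^*\mid w,\theta)-\mathsf h(\mathbf Y\mid w)-\mathsf h(Z^*).$$

Build the same observations from $\mathbf S^\circ$. Given $(w,\theta)$, the relative entropy of the actual observations with respect to these has mean at most $I(\theta;\mathbf S\mid w)=o(N)$. By (F1) and Lemma A.3, the right side equals
$$N\,\mathbb E\big[G_w(K+\delta H)-G(K)\big]+o(N)=N\,\mathbb E\big[G(K+\delta H)-G(K)\big]+o(N).$$
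Here $\delta H$ is added only in the layer under consideration. By Lemma A.1, the last bracket is at least $\frac\delta2\langle H,M(K+\delta I)\rangle$. Stability now gives
$$\mathbb E\langle H,T\rangle\ge\langle\mathbb EH,M\rangle-\eta-o(1).$$
Since $\mathbb ET=M$, applying this to $I-H$ gives the matching upper bound.

The copy $\mathbf S'$ shows that
$$\mathbb E\langle H,X^\top X/P\rangle=\langle\mathbb EH,\Omega+M\rangle+o(1).$$
By (a), $|\mathbb E\langle H,m^\top(X-m)/P\rangle|\le C\sqrt\eta+o(1)$. Expanding $X=m+(X-m)$ proves (b). ∎

### A.4 Factorization of the Fisher information

**Proposition A.5.** At $(\delta,\eta)$-stable parameters,
$$\big|\mathcal J-\langle J,\Phi(\Omega)\rangle\big|\le C\eta^{1/6}+o(1).$$
The constant does not depend on $\delta$.

*Proof.* Fix a layer. By (A4), its output channels can be partitioned into groups whose sizes are at least $\|\Gamma\|$ and uniformly $o(P)$. Fix a group of size $b$, and let $z$ now denote the corresponding $b$ rows of $z^l$. Define
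$$\mathcal L(z,x)=(bq)^{-1/2}(\mathbf x^\top z_\mu)_\mu .$$
By (2),
$$\mathcal L(z,x)\cdot\mathcal L(z',x')=\big\langle\Phi^*(z^\top z'/b),\,x^\top x'/P\big\rangle. \tag{6}$$

*Truncation.* Let $\kappa\ge1$. Mix $z$ with fresh noise to obtain a standard Gaussian matrix $\hat z$ such that the entries of $z-\hat z$ are i.i.d. with variance $1/\kappa$. Then $I(z;\hat z)=O_\kappa(bq)=o(N)$.

Put $A=\Phi^*(\hat z^\top\hat z/b)$. For a unit vector $v$, the vector $Av$ is an average of $b$ independent quadratic expressions. By (F5),
$$\mathbb E|Av|^2\le|\Phi^*(I)v|^2+\frac2b\sum_{\tau,\tau'}\Gamma_{\tau\tau'}\,B_\tau v\cdot B_{\tau'}v\le C+\frac{C\|\Gamma\|}b\le C.$$
Let $\Pi$ be the spectral projection of $A$ onto $[0,\kappa]$. Since $A(I-\Pi)\preceq A^2/\kappa$, equation (6) gives, for every $x$ independent of $(z,\hat z)$,
$$\mathbb E|\mathcal L(z,x)|^2\le C\frac{\mathbb E|x|^2}N,\qquad \mathbb E|\mathcal L(z,x)-\mathcal L(\hat z,x\Pi)|^2\le\frac C\kappa\frac{\mathbb E|x|^2}N. \tag{7}$$
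This applies to the input $X$ of the layer, which is independent of the noise at its output.

*Two replicas.* Let $(X',z',\hat z')$ be a conditionally independent copy of $(X,z,\hat z)$ given $\mathcal D$, with associated projection $\Pi'$. The group contributes
$$\frac b{\varepsilon P}\,\mathbb E\,\mathcal L(z,X)\cdot\mathcal L(z',X')$$
to $\mathcal J$. Set $H=\Pi\,\Phi^*(\hat z^\top\hat z'/b)\,\Pi'$. The Cauchy–Schwarz inequality gives $\|H\|\le\kappa$. The matrix $H$ is a function of $\theta=(\hat z,\hat z')$. This variable is negligible, because it is generated from $(z,z')$ through a channel that carries information at most $2I(z;\hat z)$.

By (6) and (7),
$$\mathbb E\,\mathcal L(z,X)\cdot\mathcal L(z',X')=\mathbb E\langle H,X^\top X'/P\rangle+O(\kappa^{-1/2}).$$
On the right, conditional independence lets us replace $X$ and $X'$ by $\mathbb E[X\mid\mathcal D,\hat z]$ and $\mathbb E[X'\mid\mathcal D,\hat z']$. The two parts of Lemma A.4 then give
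$$\mathbb E\langle H,X^\top X'/P\rangle=\langle\mathbb EH,\Omega\rangle+O(\kappa\sqrt\eta)+o(1).$$

Finally, let $x$ be a copy of $m$ that is independent of everything. Using (6) and (7) again,
$$\langle\mathbb EH,\Omega\rangle=\mathbb E\,\mathcal L(\hat z,x\Pi)\cdot\mathcal L(\hat z',x\Pi')=\big\langle\mathbb Ez^\top z'/b,\Phi(\Omega)\big\rangle+O(\kappa^{-1/2}).$$
The matrices $\mathbb Ez^\top z'/(\varepsilon P)$ sum over groups to $J_l$. Take $\kappa=\eta^{-1/3}$ and sum over groups and layers. ∎

### A.5 Proof of Theorem 4.2

Fix a grid on $[0,1]$, containing both endpoints, whose mesh times $\max_l\|\Lambda_l\|$ is at most $\varepsilon/2$. At time $t$, set $s=1-t$, and let $a$ be the smallest grid point with $a\ge s$. Write $G_t(K,Q)$ for the resulting function. It is defined for $Q\preceq t\Lambda+\frac\varepsilon2I$. By Lemma A.2(b), its finitely many jumps in $t$ are $o(1)$.

*The paths.* For an integer $j\ge0$ and measurable functions with $0\preceq R_t\preceq\varepsilon^{-1}I$ and $0\preceq\dot Q_t\preceq\Lambda$, put
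$$\bar R_t=\frac1t\int_0^tR_u\,du,\qquad K_t=j\delta I+t\,\Phi^*(\bar R_t),\qquad Q_t=\int_0^t\dot Q_u\,du.$$
We require that $R_t=J(t,K_t,Q_t)$, together with one of two rules:

- **(U)** $\dot Q_t=Q$, for a fixed $0\preceq Q\preceq\Lambda$;
- **(L)** $\dot Q_t=\Lambda-2\nabla_R\mathcal F(\bar R_t,Q_1)$.

The right side of (L) is $\Phi(\Omega)$ evaluated in the decoupled model. It therefore lies between $0$ and $\Lambda$ and increases with both arguments.

By Lemma A.1, each system is a fixed point equation for an increasing map of $(R,\dot Q)$. Iterate this map from zero. The iterates increase and are bounded, so by continuity and dominated convergence they converge pointwise to a solution. These solutions increase with $j$.

Let $\eta_t^j$ be the left side of (5) along the $j$-th solution. Since $K_t^{j+1}\succeq K_t^j+\delta I$ and $Q_t^{j+1}\succeq Q_t^j$, telescoping gives $\sum_j\eta_t^j\le C$. Choose $j\le\delta^{-1/2}$ with
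$$\int_0^1\eta_t^j\,dt\le C\sqrt\delta.$$
By (4) and downward induction on $l$, this solution satisfies $R_t\preceq c_0I$, with $c_0$ independent of $\varepsilon$.

*The sum rule.* Lemma A.1 gives
$$\frac d{dt}G_t(K_t,Q_t)=\tfrac12\mathcal J+\tfrac12\langle R_t,\Phi(M)-\dot Q_t\rangle.$$
Apply Proposition A.5 and Lemma A.2(a), and integrate. Removing the offset $j\delta I$ at both ends costs $O(\sqrt\delta)$. We obtain
$$\mathbb E\,\mathcal I=\mathcal F(\bar R_1,Q_1)-\frac12\int_0^1\langle R_t,\Lambda-\dot Q_t\rangle\,dt+O(\delta^{1/12})+o(1). \tag{8}$$

*Upper bound.* Under (U), the main term of (8) is $\mathcal F(\bar R_1,Q)-\frac12\langle\bar R_1,\Lambda-Q\rangle$. It is at most the maximum over $R\preceq cI$, and $Q$ is arbitrary.

*Lower bound.* Under (L), let $f=\mathcal F(\cdot,Q_1)$. This function is concave, so for every $R\succeq0$,
$$\frac d{dt}\big[tf(\bar R_t)\big]=f(\bar R_t)+\langle\nabla f(\bar R_t),R_t-\bar R_t\rangle\ge f(R)+\tfrac12\langle\Lambda-\dot Q_t,R_t-R\rangle.$$
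After integration, the main term of (8) is at least $\mathcal F(R,Q_1)-\frac12\langle R,\Lambda-Q_1\rangle$. This holds for every $R$, so it is at least the min–max.

Letting $P\to\infty$ and then $\delta\to0$ proves the formula for $\mathbb E\,\mathcal I$.

For concentration, apply Lemma A.3 with $a=s=1$, $K=Q=0$ and $\theta=\mathbf 1\{\mathcal I(g)>\mathbb E\,\mathcal I\}$. It gives $\mathbb E[\theta\,\mathcal I(g)]=\mathbb E\theta\,\mathbb E\,\mathcal I+o(1)$. Hence $\mathbb E|\mathcal I(g)-\mathbb E\,\mathcal I|\to0$. ∎

## Appendix B. Proof of universality

For a convolutional layer, $\Phi$ is an average of conjugations by permutation matrices, and $\|\Gamma\|=q\max_\tau p_\tau$.

### B.1 Centered networks

Assume (A4), and assume that $\mathbb EX^l=0$ for $l\le L$ in the Gaussian model. By induction, the sites of that model are i.i.d. and $\Lambda_l=\lambda_lI$, where $\lambda_l$ is the value for the dense counterpart. In particular, (A3) holds. When all $K_l$ and $Q_l$ are multiples of $I$, the decoupled model consists of $q$ independent copies of the dense decoupled model. Its gradients are then multiples of $I$.

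*Upper bound.* By concavity in $K$,
$$\mathcal F^{\rm conv}\big(R,(y_lI)_l\big)\le\mathcal F^{\rm dense}\big((\operatorname{tr}R_l)_l,y\big).$$
Theorem 4.2, applied to both networks, gives $\mathbb E\,\mathcal I^{\rm conv}\le\mathbb E\,\mathcal I^{\rm dense}+o(1)$.

*Lower bound.* It suffices to treat the regularized networks. Let $G_t(K,Q)$ be the convolutional function of Section A.5, and let $f_t(x,y)$ be the dense one. Fix a small $0<\varrho<\varepsilon/2$, and define two averages:

- $\bar G_t(K,Q)$ is the average of $G_t(K+uI,Q)$ over $u\in[0,\varrho^3]$;
- $\bar f_t(x,y)$ is the average of $f_t$ over $(x,y)+[0,\varrho]^{2L}$.

In both averages, the mean of the left side of (5) tends to zero with $\delta$, uniformly in $P$. Proposition A.5 therefore holds on average with error $o(1)$.

Put $\mathsf m_l=2\partial_{x_l}\bar f_t$ and $\mathsf j_l=-2\partial_{y_l}\bar f_t$. By Lemma A.1, $\mathsf m_l$ decreases and $\mathsf j_l$ increases in every coordinate, and $0\le\mathsf j_l\le1/\varepsilon$. Also $\mathsf m_l$ is $C/\varrho$-Lipschitz, and $\mathsf m_l\le1/x_l$ because it is an average of MMSEs.

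Increasing functions of independent variables are positively correlated (Harris' inequality). Together with Proposition A.5 and Lemma A.2(a), this gives
$$\partial_t\bar f_t\ge\frac12\sum_l\mathsf j_l(\lambda_l-\mathsf m_l)-o(1). \tag{9}$$

Let $x^{(i)}$ and $y^{(i)}$ list the $i$-th smallest eigenvalues of the $K_l$ and the $Q_l$. Define
$$U_t(K,Q)=\frac1q\sum_i\bar f_t(x^{(i)},y^{(i)}),\qquad \Theta=\bar G_t-U_t+\varrho^2\sum_l\operatorname{tr}K_l^2-\sqrt\varrho\,t.$$
Write $\mathsf m_{l,i}$ and $\mathsf j_{l,i}$ for the values at $(x^{(i)},y^{(i)})$. They are respectively nonincreasing and nondecreasing in $i$.

Fix one closed grid interval, with its value of $a$. Minimize $\Theta$ over $t$ in this interval, $0\preceq K_l\preceq\varrho^{-1}I$ and $0\preceq Q_l\preceq t\lambda_lI$. We claim that for small $\varrho$ and large $P$, the minimum is attained only at the right endpoint. Suppose that $(t,K,Q)$ is a minimizer elsewhere.

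*Step 1: $K$ is away from its upper constraint.* Let $x>0$ be the top eigenvalue of $K_l$, and lower $K_l$ on the corresponding eigenspace. The function $\bar G_t$ does not increase. Per unit of normalized dimension, $-U_t$ increases at rate at most $1/(2x)$, and the penalty decreases at rate $2\varrho^2x$. Minimality gives $\|K_l\|\le1/(2\varrho)$.

*Step 2: the spectrum of the overlap.* Let $M^+$ and $\Omega^+$ be evaluated at $K+\varrho^3I$. Add $\varrho^2\Pi$ to $K_l$, where $\Pi$ is any projection of rank $q-r$. By concavity and the bound $\operatorname{tr}M_l\le C$, the function $\bar G_t$ increases by at most
$$\tfrac12\varrho^2\langle M_l^+,\Pi\rangle+C\varrho^3.$$
The penalty increases by at most $C\varrho^3$. By Weyl's inequalities, the ordered eigenvalues increase by $\varrho^2d_i$, where $0\le d_i\le1$ and $\sum_i d_i=q-r$. Hence $U_t$ increases by at least
$$\frac{\varrho^2}{2q}\sum_{i>r}\mathsf m_{l,i}-C\varrho^3.$$
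Lemma A.2(a) gives $\|\Omega_l^++M_l^+-\lambda_lI\|_1\to0$. Minimality therefore implies
$$\langle\Omega_l^+,\Pi\rangle\le\frac1q\sum_{i>r}(\lambda_l-\mathsf m_{l,i})+C\varrho+o(1). \tag{10}$$

*Step 3: a direction of descent.* Let $\dot Q_l$ be $\Phi_l(\Omega_l^+)$ with its eigenvalues capped at $\lambda_l$. Capping changes it by $o(1)$ in $\|\cdot\|_1$. The direction $(1,0,\dot Q)$ in $(t,K,Q)$ is admissible.

Throughout the average defining $\bar G_t$, we have $\Omega\preceq\Omega^+$. Lemma A.1 and Proposition A.5 show that the derivative of $\bar G_t$ in this direction is at most $o(1)$.

Let $\dot y_{l,i}$ be the right derivatives of the ordered eigenvalues of $Q_l$. The sum of the $q-r$ largest eigenvalues is subadditive, homogeneous and invariant under orthogonal conjugation. So (10) gives, for every $r$,
$$\frac1q\sum_{i>r}\dot y_{l,i}\le\frac1q\sum_{i>r}(\lambda_l-\mathsf m_{l,i})+C\varrho+o(1).$$
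Sum by parts against the bounded, nonnegative, nondecreasing sequence $\mathsf j_{l,i}$, and use (9). The derivative of $U_t$ satisfies
$$\frac1q\sum_i\Big[\partial_t\bar f_t(x^{(i)},y^{(i)})-\frac12\sum_l\mathsf j_{l,i}\,\dot y_{l,i}\Big]\ge-C\varrho-o(1).$$
The derivative of $\Theta$ is thus at most $C\varrho-\sqrt\varrho+o(1)<0$. This contradiction proves the claim.

*Step 4: conclusion.* At $t=1$, Lemma 4.4 applies to $G_1$ as a function of $(K,Q)$. It gives $\Theta\ge-C\varrho-\sqrt\varrho$. The claim carries this bound backwards through the grid, with a loss of $o(1)$ at each grid point. At $t=0$ and $K=Q=0$, we obtain
$$\mathbb E\,\mathcal I^{\rm conv}\ge\mathbb E\,\mathcal I^{\rm dense}-C\sqrt\varrho-o(1).$$
Let $P\to\infty$, then $\varrho\to0$, then $\varepsilon\to0$.

### B.2 Removing the centering

We keep (A4). A nonzero mean acts on the next layer as a known bias, which we now separate from the weights.

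Let $\beta^1,\dots,\beta^L\in\mathbb R^P$ be independent standard Gaussians. Given $\beta$, define sitewise maps
$$\phi^c_l(v^1,\dots,v^{l-1},\xi)=\phi_l(v^1+b_1\beta^1,\dots,v^{l-1}+b_{l-1}\beta^{l-1},\xi)-\bar x^l .$$
For $l\le L$, the vector $\bar x^l\in\mathbb R^P$ is chosen recursively to center the Gaussian model of this new network, and $b_l=|\bar x^l|/\sqrt P$. Both depend only on $\beta^1,\dots,\beta^{l-1}$. Set $\bar x^{L+1}=0$. Denote the signals and weights of the new network by $X^{c,l}$ and $g^{c,l}$.

Let $\hat x=\bar x^l/|\bar x^l|$, or any unit vector if $\bar x^l=0$. Let $e=(\hat x_j\sqrt{p_\tau})_{j,\tau}$, which is a unit vector. Define weights for the original network by
$$g^l_\mu=g^{c,l}_\mu+(\beta^l_\mu-g^{c,l}_\mu\cdot e)\,e.$$
They are standard Gaussian and independent of all earlier layers. We have
$$W^l(\bar x^l\mathbf 1^\top)=b_l\beta^l\mathbf 1^\top,$$
$$\mathbb E|(W^l-W^{c,l})X^{c,l}|^2=2P\,\mathbb E|\mathbf X^{c,l}e|^2\le2\,\mathbb E|\hat x^\top X^{c,l}|^2=o(N).$$
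The last step uses Lemma A.2(a) and the Poincaré inequality in the centered Gaussian model, where the corresponding expectation is $O(q)$.

These estimates are uniform on $\{|\beta|^2\le2LP\}$. The complement has exponentially small probability and contributes $o(N)$, since the second moments divided by $N$ grow polynomially in $|\beta|/\sqrt P$.

By induction, $X^l\approx X^{c,l}+\bar x^l\mathbf 1^\top$. By (F1), the two networks have the same information up to $o(1)$ in $L^1$. The same construction applies to the dense counterpart, with the same $\beta$.

Given $\beta$, Section B.1 and Theorem 4.2 show that the informations of the two centered networks concentrate around a common value. The original dense information concentrates around its mean by Theorem 4.2. This proves Theorem 4.3 under (A4).

### B.3 Arbitrary image sizes

It suffices to argue along subsequences. If $n/k$ is bounded, the hypothesis on $p$ gives (A4). If $n/k\to\infty$, choose $n_0$ with
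$$k\ll n_0\ll n,\qquad n_0^d\max_{l,\tau}p^l_\tau=o(P).$$

Pack the large torus with disjoint cubes of side $n_0$. On each cube, run the periodic network of size $n_0$ with the same weights and latent variables. Output zero at the remaining sites. Given the weights, the cubes are independent, so the normalized information is $(1-o(1))\mathcal I_{n_0}(g)$.

The receptive field has side at most $Lk$. The outputs therefore agree with those of the large network outside a fraction $O(k/n_0+n_0/n)$ of the sites. By translation invariance, each site has output second moment at most $CP$. So (F1) gives $\mathbb E|\mathcal I_n(g)-\mathcal I_{n_0}(g)|\to0$. The smaller network satisfies (A4), which completes the proof of Theorem 4.3. ∎

## Appendix C. Proof of the corollaries

*Corollary 5.1.* First let $\pi$ be a Lipschitz image of a Gaussian law. By Theorem 4.3 we may take $q=1$. After rescaling $P$, assume that $\alpha_l\le1$. Let $X^l$ be $\alpha_{l-1}^{-1/2}h^{l-1}$ padded with zeros, and put $R_l=\alpha_{l-1}r_l$. The decoupled model is a product of scalar channels. Theorem 4.2 gives the stated formula with $R_l\le c$, for every $c\ge c_0$.

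Every $\pi$ of finite variance is a limit of such laws in the quadratic Wasserstein distance, and $c_0$ does not depend on $\pi$. By (2) and (F1), both sides are continuous under this approximation for fixed $c$. We may then let $c\to\infty$, since minima over a compact set commute with increasing limits of continuous functions. The MMSE statement follows from (F3) and the convergence of derivatives of concave functions. ∎

*Corollary 5.2.* Given $h^{l-1}$, the pre-activations at a site $u$ are i.i.d. centered Gaussians with variance
$$\frac1{\alpha_{l-1}P}\sum_\tau p_\tau|h^{l-1}(u+\tau)|^2.$$
The law of large numbers, translation invariance and induction give $|h^L|^2/(\alpha_LN)\to\rho_L$ in $L^1$.

Add the side observation $E_t=\sqrt t\,h^L+Z'$. Approximate $\pi$ as above, cap the convolutional layers as in (3), and condition on their weights. The generator is now a deterministic Lipschitz map, so Theorem 4.2 applies to the measurement layer with $q=1$.

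The resulting formula depends on the generator only through its second moment and its information in a Gaussian channel with scalar signal-to-noise ratio. Remove the approximations by (F1), insert the limit from Corollary 5.1, and let $c\to\infty$. The normalized information converges to $i_{\rm cs}(\alpha,t)$.

Let $e_j(t)$ be the MMSE per coordinate given $E_t$ and the first $j$ measurements $y_1,\dots,y_j$. Put $e(\alpha)=2\alpha_L^{-1}\partial_t^+i_{\rm cs}(\alpha,0)$, which is nonincreasing in $\alpha$. Concavity in $t$ gives
$$\liminf e_{\lfloor\alpha N\rfloor}(0)\ge e(\alpha),\qquad \limsup e_{\lfloor\alpha N\rfloor}(t)\le e(\alpha)\quad(t>0).$$

The difference $e_j(0)-e_j(t)$ is the mean squared change in the optimal prediction of $y_{j+1}$ when $E_t$ is revealed. The variables $y_{j+1}^2$ are uniformly integrable. Truncation and Pinsker's inequality therefore give
$$e_j(0)-e_j(t)\le\varpi\big(I(E_t;y_{j+1}\mid y_1,\dots,y_j,\text{weights})\big),$$
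where $\varpi$ is concave, increasing, independent of $P$, and satisfies $\varpi(0+)=0$.

By the chain rule, these informations sum to at most $CtN$. Averaging over $\alpha'N\le j<\alpha N$ yields
$$\limsup e_{\lfloor\alpha N\rfloor}(0)\le e(\alpha')+\varpi\big(Ct/(\alpha-\alpha')\big).$$
Let $t\downarrow0$ and then $\alpha'\uparrow\alpha$. The MMSE converges at every continuity point of the monotone function $e$. ∎
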